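\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\LP{\mathcal{LP}}
\def\NN{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\eop}{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{The conjectures of Wiman and P\'olya in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local form of the conjectures of Wiman and P\'olya is proved, with constants independent of the order of the derivative. Let $f$ be real and holomorphic on the unit disc, with only real zeros, and suppose that $f^{(k)}$ has at most $ck$ non-real zeros for some $k\ge2$, where $c>0$ is an absolute constant. If $f'/f$ is large compared with $k$ at the point $i/2$, then on a smaller disc $f$ belongs to a local Laguerre-P\'olya class. Conversely, the derivatives of a function in this class have only real zeros, up to an order which is best possible apart from a constant factor. A sharp local form of Laguerre's inequality follows.\\
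Keywords: non-real zeros, Laguerre-P\'olya class, normal family, unit disc.
MSC 2020: 30C15, 30D20, 30D45.
\end{abstract}

\section{Introduction}

The Laguerre-P\'olya class $\LP$, the closure of the set of real polynomials with real zeros, is preserved by differentiation. Two classical conjectures asserted strong converses. Wiman's conjecture, from about 1911, states that a real entire function $f$ is in $\LP$ if $ff''$ has only real zeros. Following the work of Levin and Ostrovskii \cite{LeO}, it was proved by Sheil-Small \cite{SS} and by Bergweiler, Eremenko and Langley \cite{BEL}; moreover, $f''$ may be replaced by $f^{(k)}$ for any $k\ge2$ \cite{EH,lajda}. P\'olya's conjecture \cite{Polya} concerns real entire functions of order greater than $2$ with finitely many non-real zeros, and states that the number of non-real zeros of $f^{(k)}$ tends to infinity with $k$. It was proved by Langley \cite{lajda} for infinite order, and by Bergweiler and Eremenko \cite{BE}, with a lower bound linear in $k$, for finite order.

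Langley \cite{La24} took up the corresponding problem in the unit disc $\Delta$. He bounded the growth of real functions for which $ff^{(k)}$ has finitely many non-real zeros, and gave the example
\begin{equation}
f=\exp(3e^w),\quad w=\frac{1+z}{1-z},
\label{langleyex}
\end{equation}
for which $ff'f''$ has no zeros in $\Delta$, although $f$ is not a limit of polynomials with real zeros. He left open the question of what should replace Wiman's conjecture in the disc. This paper gives an answer, in a form which also contains P\'olya's conjecture.

Write $H^+$ for the open upper half-plane, $D(a,r)=\{z:|z-a|<r\}$, $D^+(a,r)=D(a,r)\cap H^+$ and $\Delta^+=\Delta\cap H^+$. Zeros are counted with multiplicity, and the zero function is regarded as having infinitely many non-real zeros. Let $\NN$ be the class of holomorphic functions $\psi\not\equiv0$ on $H^+$ with $\im\psi\le0$, and let $\NN_1=\{\psi\in\NN:|\psi(i)|=1\}$. By Chebotarev's representation \cite[Ch. VII]{Lev}, a non-constant real entire function $g$ is in $\LP$ if and only if $g'/g=P\psi$, with $\psi\in\NN_1$ and $P$ a positive constant. In a disc, the constant has to be replaced by a function of large modulus.

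\vspace{.1in}\noindent
\textbf{Definition.} For $0<r\le1$ and $M>0$, the class $\LP(r,M)$ consists of the real holomorphic functions $g\not\equiv0$ on $D(0,r)$ such that
$$
g'/g=P\psi\quad\hbox{on }D^+(0,r),
$$
where $\psi\in\NN_1$, and $P$ is holomorphic on $D(0,r)$, positive on $(-r,r)$, and satisfies $|P|\ge M$.
\vspace{.1in}

For instance, the function (\ref{langleyex}) is in $\LP(1,3/2)$, with $\psi\equiv1$.

\begin{thm}\label{thm1}
There exist an absolute constant $c\in(0,1)$ and, for each $r\in(0,1)$, a constant $C>1$ depending only on $r$, with the following property. Let $f$ be real and holomorphic on $\Delta$, and assume that for some $k\ge2$ the function $ff^{(k)}$ has at most $ck$ non-real zeros in $\Delta$. Write $f=Qg$, where $Q$ is the monic polynomial formed with the non-real zeros of $f$, and set
\begin{equation}
L=\frac{g'}g,\quad \Lambda=3+\frac{|L(i/2)|}{k}.
\label{Ldef}
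\end{equation}
(a) On $D(0,r)$ there is a representation $g=\Pi e^h$, in which $\Pi$ is a real polynomial with all its zeros in $(-1,1)$, and $\deg\Pi+|h'|\le k\Lambda^C$.\\
(b) If $\Lambda\ge C$ then $g\in\LP(r,k\Lambda^{1/C})$.
\end{thm}

Thus either $\deg\Pi$ and $h'$ are both $O(k)$, or $g$ lies in the local class. The next theorem is the converse, and is the local counterpart of the invariance of $\LP$ under differentiation.

\begin{thm}\label{thm2}
For $0<s<r\le1$ there exists $b>0$, depending only on $s$ and $r$, such that if $g\in\LP(r,M)$ then $g^{(j)}$ has only real zeros in $D(0,s)$ for every $j$ with $0\le j\le bM$.
\end{thm}

Together these give a statement about zeros alone.

\begin{cor}\label{cor1}
For each $r\in(0,1)$ there exists $C>1$ with the following property. Let $f$ be real and holomorphic on $\Delta$, with only real zeros, and let $f^{(k)}$ have at most $ck$ non-real zeros in $\Delta$, for some $k\ge2$. If $f$ has $N\ge Ck$ zeros in $D(0,r)$, then $f^{(j)}$ has only real zeros in $D(0,r)$ for every $j\le k(N/k)^{1/C}$.
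\end{cor}

In particular, if $ff''$ has only real zeros in $\Delta$, and $f$ has a large number $N$ of zeros in $D(0,r)$, then all derivatives of order up to a fixed power of $N$ have only real zeros there. Corollary \ref{cor1} also exhibits a gap: a real $f$ with only real zeros, at least $Ck$ of them in $D(0,r)$, has a $k$th derivative with either no non-real zeros in $D(0,r)$ or more than $ck$ in $\Delta$.

Functions in $\LP$ satisfy Laguerre's inequality $(g'/g)'\le0$ on $\R$. The third theorem determines how far this can fail in a disc. It is related to Wiman's conjecture as Landau's theorem is to Picard's.

\begin{thm}\label{thm3}
There exists an absolute constant $K$ such that, under the hypotheses of Theorem \ref{thm1},
\begin{equation}
\frac{\im L(z)}{\im z}\le K\,(k+|L(z)|)\log\left(2+\frac{|L(z)|}k\right)\quad\hbox{for }z\in D^+(0,1/2).
\label{laguerre}
\end{equation}
In particular, the same upper bound holds for $L'(z)$ when $z\in(-1/2,1/2)$ and $g(z)\ne0$.
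\end{thm}

\begin{cor}\label{cor2}
(i) There exists an absolute constant $B$ such that if $k\ge2$, and $f(z)=1+z^2+\ldots$ is real and holomorphic with only real zeros in $D(0,B\sqrt k)$, then $f^{(k)}$ has more than $ck$ non-real zeros in that disc.\\
(ii) Let $f$ be a real entire function with $q<\infty$ non-real zeros, which is not the product of a polynomial and a function in $\LP$. Then there exists $B_f>0$ such that, for every $k\ge2$, the function $f^{(k)}$ has more than $ck-q$ non-real zeros in $D(0,B_f\sqrt k)$.
\end{cor}

In part (ii), the case $q=0$ gives Wiman's conjecture for every $k\ge2$, while letting $k\to\infty$ gives P\'olya's. In the setting of \cite{La24}, where $f$ has finitely many poles and $ff^{(k)}$ has finitely many non-real zeros, the theorems apply on the discs $D(x,1-|x|)$ for real $x$ close to $\pm1$.

The proofs use compactness and do not give numerical constants. Each limiting argument for Theorem \ref{thm1} has two cases. When $k$ stays bounded, known theorems in the plane are quoted, so that no new proof of Wiman's conjecture is claimed. The main work concerns the case $k\to\infty$. Here the starting point is a functional equation which Bergweiler and Eremenko \cite{BE} derived, by the saddle point method, for a single entire function of finite order. It is obtained below for arbitrary sequences of functions, and leads first to a version of Schwick's normality theorem \cite{Schwick} which is uniform in $k$. For fixed $k$, Schwick's theorem was applied to non-real zeros in \cite{La09}. The factorisation of $g'/g$ goes back to \cite{LeO}, and the comparison of the sets where $g'/g$ and a Newton function have positive imaginary part to \cite{SS}. The proof of Theorem \ref{thm2} uses the Grace-Walsh-Szeg\H{o} theorem to merge the nearby zeros into one, as in the theory of linear operators preserving real zeros \cite{BB}.

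Three examples show that the orders of magnitude are correct. First let $f=\exp(az^2)$ with $a=c^2k/5$. The zeros of the $k$th Hermite polynomial are symmetric about $0$ and, by Sturm's comparison theorem, at least $\pi/\sqrt{2k+1}$ apart. Hence $f^{(k)}$ has at most $4\sqrt{a(2k+1)}/\pi<ck$ non-real zeros in $\Delta$. But $L=2c^2kz/5$, and $f$ is in no class $\LP(r,M)$. Thus the threshold for $|L(i/2)|$ in Theorem \ref{thm1}(b) must have order $k$, the term $k$ is needed in (\ref{laguerre}), and the radius in Corollary \ref{cor2}(i) must have order $\sqrt k$.

Next let $f'/f=kA^{3+z}$ with $A$ large. Then $f(2z)\in\LP(1,2kA)$, so that $ff^{(k)}$ has only real zeros in $\Delta$, by Theorem \ref{thm2}. Since $L'(0)=\frac13L(0)\log(L(0)/k)$, the logarithm in (\ref{laguerre}) is needed for every $k$. The same example shows that $\Lambda^{1/C}$ cannot be replaced by $\Lambda/C$ in Theorem~\ref{thm1}(b).

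Finally, if $N\ge2$ and $\varepsilon>0$ is small, then $g=z^N(1+\varepsilon z+\varepsilon z^3)$ is in $\LP(1,N-1)$, with $\psi=1/z$. But $g^{(N+1)}$ vanishes where $z^2=-2/((N+2)(N+3))$, and so the range $j\le bM$ in Theorem \ref{thm2} is best possible apart from the value of $b$.
\eop

\section{Preliminaries}

Throughout, $y$ denotes $\im z$. The letter $K$ denotes positive absolute constants, and $C$ denotes constants which depend only on the radii involved; neither need be the same at each occurrence.

Every $\psi\in\NN$ satisfies (see \cite[Lemma 1]{BE})
\begin{equation}
\left|\frac{\psi'(z)}{\psi(z)}\right|\le\frac1y,\quad
\frac{y}{(1+|z|)^2}\le\left|\frac{\psi(z)}{\psi(i)}\right|\le\frac{(1+|z|)^2}{y}\quad\hbox{on }H^+.
\label{psiest}
\end{equation}
Thus $y|\psi(x+iy)|$ is non-decreasing in $y$, the class $\NN_1$ is compact, and $y/4\le|\psi|\le4/y$ on $\Delta^+$ if $\psi\in\NN_1$. The Schwarz-Pick lemma for holomorphic $\phi:H^+\to H^+$ will be used in the form
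\begin{equation}
\frac{\im\phi(z)}{\im z}\ge\frac{\im w}{\im\phi(w)}\cdot\frac{|\phi(z)-\overline{\phi(w)}|^2}{|z-\overline w|^2}.
\label{pick}
\end{equation}

\begin{lem}\label{lemplane}
Let $g$ be entire and let $k\ge2$.\\
(i) {\rm\cite{Clunie,Hay59}} If $gg^{(k)}$ has no zeros then $g'/g$ is constant.\\
(ii) {\rm\cite{BEL,EH,lajda,SS}} If $g$ is real and $gg^{(k)}$ has only real zeros then $g\in\LP$.
\end{lem}

The next lemma is the Zalcman-Pang rescaling lemma with exponent $1$, a value which is permitted because the functions have no poles \cite{Zalc}.

\begin{lem}\label{lemzalc}
If a sequence of holomorphic functions $\ell_n$ on $\Delta$ is not normal then, along a subsequence, there exist $z_n\to z_0\in\Delta$ and $\rho_n\to0+$ such that $\rho_n\ell_n(z_n+\rho_nz)$ converges locally uniformly on $\C$ to a non-constant entire function.
\end{lem}

The following special case of Levinson's $\log\log$ theorem is proved by Domar's method \cite{Domar}.

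\begin{lem}\label{lemdomar}
Let $0<s<t$ and $p>0$. If $u$ is subharmonic with $u(z)\le|y|^{-p}$ on $D(0,t)$, then $u$ has an upper bound on $D(0,s)$ which depends only on $s$, $t$ and $p$.
\end{lem}
\textit{Proof.} Set $d_m=2^{-(m-1)/p}$. Then $u<2^{m-1}$ off the strip $|y|\le d_m$, and this strip occupies less than a quarter of any disc of radius $6d_m$. By the mean value inequality, $u(z_m)\ge2^m$ therefore implies that $u(z_{m+1})\ge2^{m+1}$ for some $z_{m+1}\in D(z_m,6d_m)$, provided that this disc lies in $D(0,t)$. If $\sum_{m\ge m_0}6d_m<(t-s)/2$, it follows that $u<2^{m_0}$ on $D(0,s)$, since otherwise $u$ is unbounded above on a compact set.
\eop

It is convenient to have a hypothesis which passes to subdomains. For $k\ge2$ and $0<c<1$, say that a holomorphic function $g$ has \textit{property $A(k,c)$} on a domain $D$ if $g$ has no zeros in $D$ and there is a polynomial $Q$, of degree at most $ck$, such that $(Qg)^{(k)}$ has at most $ck$ zeros in $D$. This property is preserved by restriction and by affine changes of variable, and it forces $g$ to be non-constant. Theorems \ref{thm1} and \ref{thm3} will be proved for all real holomorphic $g$ on $\Delta$ which have property $A(k,c)$ on $\Delta^+$.

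\section{The saddle point method}

\begin{lem}\label{lemsaddle}
There exists $\varepsilon_0\in(0,1/100)$ with the following property. Let $G$ be holomorphic on $D(0,10)$, and let $\ell=G'$ satisfy $|\ell-1|\le\varepsilon\le\varepsilon_0$ there. For $|z|<4$ the equation $z=\zeta-1/\ell(\zeta)$ has exactly one solution $\zeta=\phi(z)$ in $D(z+1,1/2)$. The function $\Phi=G\circ\phi+\log(\ell\circ\phi)$ is holomorphic, with $\Phi'=\ell\circ\phi$. Moreover, for every integer $j\ge1$,
\begin{equation}
(e^{jG})^{(j)}=(j/e)^je^{j\Phi}(1+\eta_j),\quad|\eta_j|\le K\varepsilon\le1/2,\quad\hbox{on }D(0,4).
\label{saddle}
\end{equation}
\end{lem}
\textit{Proof.} By Rouch\'e's theorem the equation $w=1/\ell(z+w)$ has exactly one root in $D(1,1/2)$. This root is simple, and so holomorphic in $z$, and it satisfies $|w-1|\le2\varepsilon$. Set $\phi=z+w$. Then $1=(1+\ell'/\ell^2)(\phi)\,\phi'$, which gives $\Phi'=\ell\circ\phi$.

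Since $|\ell'|\le\varepsilon$ on $D(0,9)$, Taylor's formula yields, for any $z,w$ with $|z|<4$ and $|w|\le3$, and any real $\theta$,
\begin{equation}
\left|G(z+we^{i\theta})-G(z+w)-w\ell(z+w)(e^{i\theta}-1)\right|\le\varepsilon|w|^2(1-\cos\theta).
\label{taylor}
\end{equation}
With $w=\phi(z)-z$, Cauchy's formula now gives
$$
(e^{jG})^{(j)}(z)=\frac{j!\,e^{j\Phi(z)}}{2\pi}\int_{-\pi}^\pi\exp\left(j(e^{i\theta}-1-i\theta+E(\theta))\right)d\theta,\quad|E(\theta)|\le2\varepsilon(1-\cos\theta).
$$
If $E$ is replaced by $0$, the integral equals $2\pi(j/e)^j/j!$, which is at least $2\pi/(e\sqrt j)$. The error so made is at most
$$
\int_{-\pi}^\pi2\varepsilon j(1-\cos\theta)e^{-j(1-\cos\theta)/2}\,d\theta\le\frac{K\varepsilon}{\sqrt j},
$$
and (\ref{saddle}) follows if $\varepsilon_0$ is small enough.
\eop

\begin{lem}\label{lemflat}
Let $J\ge1$, let $L=g'/g$ satisfy $L(a)\ne0,\infty$, and suppose that $g$ is holomorphic with $|L/L(a)-1|\le\varepsilon\le\varepsilon_0$ on $D(a,10J/|L(a)|)$. Then
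$$
g^{(j)}(a)\ne0\quad\hbox{and}\quad\left|\frac{g^{(j+1)}(a)}{g^{(j)}(a)}-L(a)\right|\le K\varepsilon|L(a)|\quad\hbox{for }0\le j\le J.
$$
\end{lem}
\textit{Proof.} Let $j\ge1$. After an affine change of variable, $a=0$ and $L(0)=j$, so that $g=e^{jG}$ with $G$ as in Lemma \ref{lemsaddle}. Now differentiate (\ref{saddle}) logarithmically, using Cauchy's estimate for $\eta_j'(0)$.
\eop

If $\ell$ is holomorphic on a domain $D$, call $a\in D$ a \textit{flat point} of $\ell$ if $\ell(a)\ne0$, the disc $|z-a|\le10/|\ell(a)|$ lies in $D$, and $|\ell/\ell(a)-1|\le\varepsilon_0$ on that disc. The next result gives the functional equation of \cite{BE}. The zeros of the polynomials $Q$ may now accumulate everywhere, which rules out a direct asymptotic evaluation, and so the required lower bound is taken from Taylor's formula.

\begin{prop}\label{propfe}
Let $D$ be the plane or a half-plane, and let $k_n\to\infty$ and $c_n\to0$. Let $g_n$ have property $A(k_n,c_n)$ on $D_n$, where each compact subset of $D$ lies in $D_n$ for large $n$. Suppose that $g_n'/(k_ng_n)\to\ell$ locally uniformly on $D$, and that $a$ is a flat point of $\ell$. Then there exists a holomorphic function $\lambda$ on $D$ such that, for $\zeta$ near $a$,
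\begin{equation}
\lambda(F(\zeta))=\ell(\zeta),\quad\hbox{where }F(\zeta)=\zeta-\frac1{\ell(\zeta)}.
\label{fe}
\end{equation}
\end{prop}
\textit{Proof.} Write $k=k_n$. It may be assumed that $a=0$, $\ell(0)=1$ and $g_n(0)=1$. Then $k^{-1}\log|g_n|\to\re G$ locally uniformly, where $G'=\ell$ and $G(0)=0$. Normalise the polynomial $Q_n$ associated with $g_n$ to be a product of factors $(z-q)/\max\{1,|q|\}$. Since $\deg Q_n=o(k)$, the functions $k^{-1}\log|Q_n|$ tend to $0$ in $L^1_{\rm loc}$ and are at most $o(1)$ on compact sets. Set
$$
f_n=Q_ng_n,\quad U_n=\frac1k\log\left|\frac{f_n^{(k)}}{k!}\right|.
$$
By Cauchy's estimate, the subharmonic functions $U_n$ are locally uniformly bounded above. By \cite[Theorem 4.1.9]{Hor}, a subsequence converges either locally uniformly to $U\equiv-\infty$, or in $L^1_{\rm loc}$ to a subharmonic function $U$. In the latter case $U$ is harmonic on $D$, because the Riesz mass of $U_n$ is at most $c_n$.

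Let $\phi$ and $\Phi$ be as in Lemma \ref{lemsaddle} and, for $|z|<4$ and $0<t\le3$, set
$$
V=\re\Phi,\quad B(z,t)=\max_{|\zeta-z|=t}\re G(\zeta)-\log t.
$$
It follows from (\ref{taylor}) that
\begin{equation}
B(z,|w|)=\re G(z+w)-\log|w|\quad\hbox{if $|w|\le3$ and $w\ell(z+w)>0$.}
\label{Bvalue}
\end{equation}
In particular $V(z)=B(z,|\phi(z)-z|)$, and so Cauchy's estimate gives $U\le V$ on $D(0,4)$. Furthermore, applying Cauchy's estimate to (\ref{saddle}) and letting $j\to\infty$ shows that
\begin{equation}
V(z)\le B(z,t)\quad\hbox{for }0<t\le3.
\label{VleB}
\end{equation}

Assume that $U\not\equiv V$ on $D(0,4)$. Then $U<V$ there, by the maximum principle, and Hartogs' lemma \cite[Theorem 4.1.9]{Hor} gives $\delta>0$ such that $U_n\le V-\delta$ on $|z|\le3$ for large $n$. Choose $\zeta\in D(0,1/2)$ and a subsequence along which
\begin{equation}
k^{-1}\log|f_n(\zeta)|\to\re G(\zeta),
\label{pointwise}
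\end{equation}
and expand about $z_1=\zeta-2/\ell(\zeta)$ to obtain
\begin{equation}
f_n(\zeta)=\sum_{j=0}^{k-1}\frac{f_n^{(j)}(z_1)}{j!}(\zeta-z_1)^j+k\int_{z_1}^\zeta\frac{f_n^{(k)}(s)}{k!}(\zeta-s)^{k-1}\,ds.
\label{expansion}
\end{equation}
On the circle $z=z_1+e^{i\theta}/\ell(\zeta)$, Taylor's formula gives $\re G(z)\le\re G(\zeta)-1+5\varepsilon_0$. By Cauchy's estimate, the sum in (\ref{expansion}) therefore has modulus at most $2^k\exp(k(\re G(\zeta)-9/10))$ for large $n$. Next, $(\zeta-s)\ell(\zeta)>0$ for $s$ on the segment $[z_1,\zeta)$, so that (\ref{Bvalue}) and (\ref{VleB}) give $e^{V(s)}|\zeta-s|\le e^{\re G(\zeta)}$. Hence the last term in (\ref{expansion}) is $O(k)\exp(k(\re G(\zeta)-\delta))$. Since $\log2<9/10$, these estimates contradict (\ref{pointwise}).

Thus $U$ is harmonic on $D$, and $\lambda=2\,\partial U/\partial z$ is holomorphic on $D$ and equal to $\ell\circ\phi$ on $D(0,4)$. This gives (\ref{fe}), because $\phi(F(\zeta))=\zeta$ near $0$.
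\eop

\section{A normal families estimate which is uniform in $k$}

\begin{prop}\label{propnormal}
There exists an absolute constant $c_1\in(0,1)$ such that if $k\ge2$, and $g$ has property $A(k,c_1)$ on $D(a,d)$, then $\ell=g'/(kg)$ satisfies
\begin{equation}
d^2|\ell'(a)|\le KX\log X,\quad\hbox{where }X=3+d|\ell(a)|.
\label{landau}
\end{equation}
\end{prop}
\textit{Proof.} It may be assumed that $D(a,d)=\Delta$. The first step is to find absolute constants $c_1$ and $K_1$ such that
\begin{equation}
|\ell'|\le K_1(1+|\ell|^2)\quad\hbox{for }|z|\le1/2.
\label{marty}
\end{equation}
If there are none, then Marty's criterion and Lemma \ref{lemzalc} give functions $g_n$, with property $A(k_n,c_n)$ on discs exhausting $\C$, such that $c_n\to0$ and $g_n'/(k_ng_n)$ converges to a non-constant entire function $\ell$. After passing to a subsequence, either $k_n=k$ is constant or $k_n\to\infty$.

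In the first case $c_nk<1$ for large $n$, so that $g_ng_n^{(k)}$ has no zeros. The functions $g_n/g_n(0)$ converge to the transcendental function $g=\exp(k\int_0^z\ell)$, and Hurwitz' theorem gives a contradiction to Lemma \ref{lemplane}(i).

Suppose then that $k_n\to\infty$. To find a flat point, start from any $a$ with $\ell(a)\ne0$ and, whenever possible, replace $a$ by a point of $D(a,20/|\ell(a)|)$ at which $|\ell|>(1+\varepsilon_0/2)|\ell(a)|$. The process stops, since otherwise $\ell$ tends to infinity along a convergent sequence. The final point is flat, by the Borel-Carath\'eodory inequality applied to $\ell/\ell(a)-1$. Hence (\ref{fe}) holds with $\lambda$ entire, and it persists wherever $\ell\ne0$. A zero of $\ell$ would be a pole of $F$, and would force $\lambda(w)\to0$ as $w\to\infty$ and so $\lambda\equiv0$. Thus $\ell$ has no zeros and $F$ is entire. Since $\zeta=F+1/\lambda(F)$, the function $F$ is injective, and therefore linear. But then $1/\ell=\zeta-F$ is a polynomial without zeros, and $\ell$ is constant. This contradiction proves (\ref{marty}).

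The passage to (\ref{landau}) is standard (cf. \cite{Hay55}), and is immediate if $|\ell(0)|\le3$. Otherwise, let $\rho\le1/2$ be maximal such that $u=\log|\ell|>0$ on $D(0,\rho)$. Harnack's inequality gives $|\ell'(0)/\ell(0)|\le2u(0)/\rho$, which suffices if $\rho=1/2$. If $\rho<1/2$ then $u(z_0)=0$ for some $z_0$ with $|z_0|=\rho$, and Harnack's inequality along the radius to $z_0$ yields $u(0)/(2\rho)\le|\ell'(z_0)|\le2K_1$.
\eop

\begin{lem}\label{lemschottky}
There exists an absolute constant $p\ge1$ such that if $g$ has property $A(k,c_1)$ on $\Delta^+$, and $0<t<1$, then, with the notation (\ref{Ldef}),
\begin{equation}
C^{-1}y^p\log\Lambda\le\log\left(3+\frac{|L(z)|}k\right)\le Cy^{-p}\log\Lambda\quad\hbox{on }D^+(0,t).
\label{schottky}
\end{equation}
\end{lem}
\textit{Proof.} Let $d(z)$ be the distance from $z$ to $\partial\Delta^+$, and set $X=3+d|L|/k$. By (\ref{landau}), the locally Lipschitz function $\log\log X$ has gradient at most $K/d$ in modulus. Each $z\in D^+(0,t)$ can be joined to $i/2$ by a path, starting vertically, on which $\int|d\zeta|/d(\zeta)\le\log(1/y)+C$. Hence the ratio $\log X(z)/\log X(i/2)$ lies between $C^{-1}y^K$ and $Cy^{-K}$. The result follows, since $d\ge(1-t)y$ and $\log X\le\log(3+|L|/k)\le d^{-1}\log X$.
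\eop

\section{The Levin-Ostrovskii factorisation}

\begin{lem}\label{lemupper}
Let $g$ be real and holomorphic on $\Delta$, with property $A(k,c_1)$ on $\Delta^+$.\\
(i) If $0<s<t<1$ and $L=P\psi$ on $D^+(0,t)$, where $\psi\in\NN_1$ and $P$ is real and holomorphic on $D(0,t)$, then $|P|\le k\Lambda^C$ on $D(0,s)$.\\
(ii) Conclusion (a) of Theorem \ref{thm1} holds.
\end{lem}
\textit{Proof.} By (\ref{psiest}), (\ref{schottky}) and symmetry, $\log|P/k|\le C|y|^{-p}\log\Lambda$ on $D(0,t)$. Thus (i) follows from Lemma \ref{lemdomar}.

For (ii), fix $s$ and $t$ with $r<s<t<1$. If $g$ has no zeros in $(-t,t)$, set $\psi\equiv1$. Otherwise let $a_1<\ldots<a_q$ be its distinct zeros there, use Rolle's theorem to choose zeros $b_\nu\in(a_\nu,a_{\nu+1})$ of $L$, and set
$$
\psi(z)=\kappa\,\frac{(z-b_1)\cdots(z-b_{q-1})}{(z-a_1)\cdots(z-a_q)}=\sum_{\nu=1}^q\frac{\alpha_\nu}{z-a_\nu},
$$
with $\kappa>0$ chosen so that $|\psi(i)|=1$. Interlacing gives $\alpha_\nu>0$, so that $\psi\in\NN_1$ and $\sum\alpha_\nu\le2|\im\psi(i)|\le2$. Part (i) applies to $P=L/\psi$, and the zero $a_\nu$ has multiplicity $\alpha_\nu P(a_\nu)$. Hence the polynomial $\Pi$ formed with the zeros of $g$ in $(-s,s)$ has degree at most $2k\Lambda^C$. The function $h'=L-\Pi'/\Pi$ is holomorphic on $D(0,s)$, with $|h'|\le6k\Lambda^C/|y|$. It remains to apply Lemma \ref{lemdomar} to $|h'|/(6k\Lambda^C)$, and to absorb constant factors using $\Lambda\ge3$.
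\eop

\section{Extraordinary zeros}

A zero $z$ of the real meromorphic function $L=g'/g$ will be called \textit{extraordinary} if $z$ is non-real, or if $z$ is real and $L'(z)\ge0$.

\begin{prop}\label{propextra}
There exist absolute constants $c\in(0,c_1]$ and $R_0>2$ with the following property. If $g$ is real and holomorphic on $D(0,R_0)$, has property $A(k,c)$ on $D^+(0,R_0)$, and satisfies $|L(i)|=k$, then $L$ has no extraordinary zero on the segment $[0,i]$.
\end{prop}

Assume that this is false. Then there are real functions $g_n$ on $D(0,R_n)$, with property $A(k_n,c_n)$ on $D^+(0,R_n)$, such that $R_n\to\infty$ and $c_n\to0$, while $\ell_n=g_n'/(k_ng_n)$ satisfies $|\ell_n(i)|=1$ and has an extraordinary zero $iy_n$, with $0\le y_n\le1$. It may be assumed that $y_n\to y_*$, and that $k_n$ is constant or tends to infinity.

Fix $R\ge2$. For the functions $g_n(2Rz)$ the quantity $\Lambda$ is bounded, by the first inequality of (\ref{schottky}) at $z=i/(2R)$. Hence Lemma \ref{lemupper} gives, for large $n$,
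\begin{equation}
g_n=\Pi_ne^{h_n},\quad\deg\Pi_n+|h_n'|\le C_Rk_n\quad\hbox{on }D(0,R),
\label{compact}
\end{equation}
where $C_R$ depends only on $R$ and the zeros of $\Pi_n$ lie in $(-2R,2R)$. Along a subsequence, $\ell_n$ therefore converges locally uniformly on $H^+$ to a function $\ell$ with $|\ell(i)|=1$. Since $\im(\Pi_n'/\Pi_n)\le0$ on $H^+$ and $h_n'$ is real,
\begin{equation}
\im\ell(z)\le O(y)\quad\hbox{on bounded subsets of }H^+.
\label{boundary}
\end{equation}

\begin{lem}\label{lemlimit}
The function $\ell$ is in $\NN$.
\end{lem}
\textit{Proof.} Suppose first that $k_n=k$ is constant, so that $g_ng_n^{(k)}$ has only real zeros for large $n$. By (\ref{compact}), a subsequence of $g_n/|g_n(i)|$ converges to a real entire function $g\not\equiv0$ with $g'/g=k\ell$. By Hurwitz' theorem, $g$ has only real zeros, and either $g$ is a polynomial or $g^{(k)}$ has only real zeros. Thus $g\in\LP$, by Lemma \ref{lemplane}(ii), and $\ell\in\NN$.

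Now let $k_n\to\infty$, and assume that $\{z\in H^+:\im\ell(z)>0\}$ has a component $W$. Fix $\zeta_0\in W$, and let $u=\im\ell$ on $W$, with $u=0$ elsewhere. Then $u$ is subharmonic on $H^+$ and vanishes continuously on $\R$, by (\ref{boundary}). The Poisson formula for a half-disc gives
$$
0<u(\zeta_0)\le O(1/\rho)\int_0^\pi u(\rho e^{i\theta})\sin\theta\,d\theta\quad\hbox{as }\rho\to\infty.
$$
Hence there are points $\zeta_m\in W$, tending to infinity, with $A_m=|\ell(\zeta_m)|\im\zeta_m\to\infty$. The estimate (\ref{landau}) passes to the limit $\ell$. Applied with $d=\frac12\im\zeta_m$, it shows that
$$
|\ell'|=O\left(|\ell(\zeta_m)|^2A_m^{-1}\log A_m\right)
$$
at those points of $D(\zeta_m,d)$ where $|\ell|\le2|\ell(\zeta_m)|$. Integration along radii shows that $\zeta_m$ is a flat point for large $m$.

Proposition \ref{propfe} now gives a holomorphic function $\lambda$ on $H^+$ such that (\ref{fe}) holds near some point of $W$. Observe that
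\begin{equation}
\im F(\zeta)>\im\zeta\quad\hbox{for }\zeta\in W.
\label{Fup}
\end{equation}
Thus $W$ lies in a component $Y$ of $\{\zeta\in H^+:\ell(\zeta)\ne0,\ F(\zeta)\in H^+\}$, and (\ref{fe}) holds throughout $Y$. The function $\phi(z)=z+1/\lambda(z)$ is meromorphic on $H^+$, with $\phi(F(\zeta))=\zeta$ on $Y$. Moreover, $F(Y)$ is an open subset of the domain $H'=\{z\in H^+:\lambda(z)\ne0\}$.

The set $F(Y)$ is also closed in $H'$. To see this, let $\xi_m\in Y$ and $F(\xi_m)\to z\in H'$. Then $\xi_m\to\xi=\phi(z)$, and $\ell(\xi_m)\to\lambda(z)=1/(\xi-z)$. If $\xi$ is real then this limit lies in $H^+$, contrary to (\ref{boundary}). Hence $\xi\in H^+$, $\ell(\xi)\ne0$ and $F(\xi)=z$, so that $\xi\in Y$.

It follows that $F(Y)=H'$ and $\phi(H')\subseteq H^+$. Consequently $\phi$ has no poles and maps $H^+$ into itself. Apply (\ref{pick}) with $w=F(\zeta_m)$ and $\phi(w)=\zeta_m$. The first factor on the right exceeds $1$, by (\ref{Fup}), and the second tends to $1$, since $F(\zeta_m)\sim\zeta_m\to\infty$. Hence $\im\phi(z)\ge\im z$ on $H^+$. For $z=F(\zeta_0)$ this contradicts (\ref{Fup}).
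\eop

To complete the proof of Proposition \ref{propextra}, let $k_n\mu_n$ be the counting measure of the zeros of $g_n$ in $[-2,2]$, and write
$$
\ell_n(z)=\int\frac{d\mu_n(x)}{z-x}+\eta_n(z).
$$
By (\ref{compact}) with $R=3$, it may be assumed that $\mu_n\to\mu$ weakly, and that the real holomorphic functions $\eta_n$ converge locally uniformly on $D(0,2)$ to a function $\eta$. Set $\eta^*(y)=\im\eta(iy)/y$, with $\eta^*(0)=\eta'(0)$, and define $\eta_n^*$ in the same way. These functions are continuous, and $\eta_n^*\to\eta^*$ locally uniformly on $[0,2)$. Because $iy_n$ is an extraordinary zero,
\begin{equation}
\int\frac{d\mu_n(x)}{x^2+y_n^2}\le\eta_n^*(y_n).
\label{extraineq}
\end{equation}
For $y_*<y<2$ this gives
$$
\frac{\im\ell(iy)}y=\eta^*(y)-\int\frac{d\mu(x)}{x^2+y^2}\ge\eta^*(y)-\eta^*(y_*),
$$
and the right-hand side tends to $0$ as $y\to y_*+$. If $-\im\ell$ were positive on $H^+$, Harnack's inequality would give a positive lower bound for $-\im\ell(iy)/y$ on $(0,2)$. By Lemma \ref{lemlimit}, $\ell$ must therefore be a real constant, and so $\ell\equiv\pm1$.

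Stieltjes inversion, applied to the limit of (\ref{compact}) with $R=3$, now shows that $g_n$ has $o(k_n)$ zeros in $[-2,2]$. Hence $\mu=0$ and $\eta\equiv\pm1$. Since $\ell_n(iy_n)=0$, the Cauchy-Schwarz inequality and (\ref{extraineq}) yield
$$
1+o(1)=|\eta_n(iy_n)|^2=\left|\int\frac{d\mu_n(x)}{iy_n-x}\right|^2\le\mu_n(\R)\,\eta_n^*(y_n)\to0,
$$
a contradiction.
\eop

\section{Proof of Theorem \ref{thm1}}

Let $c$ and $R_0$ be as in Proposition \ref{propextra}. Part (a) is contained in Lemma \ref{lemupper}. For (b), fix $s$ and $t$ with $r<s<t<1$, and set $\delta=(1-t)/(2R_0)$. If $\Lambda$ is large enough, in terms of $t$ only, then (\ref{schottky}) gives $y|L(z)|>k$ at all points of $D^+(0,(1+t)/2)$ with $y\ge\delta$.

Suppose that $L$ has an extraordinary zero $x+iy_0\in D(0,t)$. By symmetry it may be assumed that $y_0\ge0$. Then $y_0<\delta$, and by continuity $\rho|L(x+i\rho)|=k$ for some $\rho\in(y_0,\delta)$. The function $g(x+\rho z)$ now contradicts Proposition \ref{propextra}.

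Thus all zeros of $L$ in $D(0,t)$ are real, and $L'<0$ at each of them. Since the poles of $L$ are real and simple, with positive residues, the zeros and poles in $(-t,t)$ interlace. Hence there is a real rational function $\psi\in\NN_1$ whose finite zeros and poles are exactly these points, and $P=L/\psi$ is holomorphic and zero-free on $D(0,t)$. Comparing residues at a pole, or derivatives at a zero, shows that $P>0$ on $(-t,t)$. If there are no such points, this is arranged by the choice of $\psi\equiv\pm1$.

It remains to show that the harmonic function $u=\log|P/k|/\log\Lambda$ satisfies $u\ge1/C$ on $D(0,r)$ when $\Lambda\ge C$. If this fails for every $C$, there is a sequence of such functions $u_n$, with $\Lambda_n\to\infty$ and $\inf_{D(0,r)}u_n\le o(1)$. The $u_n$ are uniformly bounded above on $D(0,s)$, by Lemma \ref{lemupper}(i). Furthermore, (\ref{psiest}), (\ref{schottky}) and symmetry give $\liminf u_n(z)\ge|y|^p/C$ for non-real $z\in D(0,s)$. A subsequence therefore converges locally uniformly on $D(0,s)$ to a harmonic function which is positive off the real axis. By the minimum principle this function is positive throughout $D(0,s)$, a contradiction.
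\eop

\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor2}}

Apply Theorem \ref{thm1} with $r=3/4$, and let $z\in D^+(0,1/2)$. If $\Lambda$ does not exceed a given absolute constant, then (a) and Cauchy's estimate give $\im L(z)\le\im h'(z)\le Kky$. It may therefore be assumed that $g\in\LP(3/4,Mk)$, where $M$ is a large absolute constant.

Write $L=P\psi$ as in the definition, and set $A=|P(z)|/k\ge M$. Harnack's inequality for $\log|P/k|$ gives $|P'/P|\le K\log A$ on $D(0,1/2)$. Hence $|\arg P(z)|\le Ky\log A$, and
\begin{equation}
\frac{\im L(z)}y\le|P(z)|\left(\frac{\im\psi(z)}y+K|\psi(z)|\log A\right).
\label{imL}
\end{equation}
If $|\psi(z)|\ge A^{-1/2}$ then $\log A\le2\log(|L(z)|/k)$, and (\ref{laguerre}) follows. Otherwise $|\psi(z)|<A^{-1/2}\le1/2$, so that $\psi$ is non-constant, and (\ref{pick}) with $\phi=-\psi$ and $w=i$ gives $\im\psi(z)/y\le-1/9$. The right-hand side of (\ref{imL}) is then negative, provided that $M$ is large enough. This proves Theorem~\ref{thm3}.

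For Corollary \ref{cor2}(i), suppose that $f$ has only real zeros in $D(0,R)$ and that $f^{(k)}$ has at most $ck$ non-real zeros there. Theorem \ref{thm3}, applied to $f(Rz)$ at the origin, gives $2R^2\le Kk\log2$.

For (ii), write $f=Qg$ and $L=g'/g$ as before. Since $g\notin\LP$, there exists $z_0\in H^+$ with $\im L(z_0)>0$. Let $R=B_f\sqrt k$, where $B_f$ exceeds $2|z_0|$ and the moduli of the zeros of $Q$. If $ff^{(k)}$ has at most $ck$ non-real zeros in $D(0,R)$, then (\ref{laguerre}) for $f(Rz)$ yields
$$
\frac{\im L(z_0)}{\im z_0}\le\frac{K}{B_f^2}\,(1+B_f|L(z_0)|)\log(2+B_f|L(z_0)|),
$$
which is false if $B_f$ is large enough.
\eop

\section{Derivatives near the real axis}

The proof of Theorem \ref{thm2} rests on the following lemma, which transfers information from the boundary of a domain to its interior for all the derivatives at once.

\begin{lem}\label{lemprop}
Let $\Omega$ be a bounded convex domain, symmetric about $\R$. Let $g$ and $P$ be real and holomorphic on $\overline\Omega$, and suppose that $g$ has only real zeros there, while $P$ is zero-free and is positive on $\overline\Omega\cap\R$. Let $\omega\in H^+$. If
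\begin{equation}
g^{(j+1)}(z)\ne\tau\omega P(z)g^{(j)}(z)\quad\hbox{for all $\tau\ge0$ and $0\le j\le J$}
\label{omit}
\end{equation}
holds at every $z\in\partial\Omega\cap H^+$, then it holds at every $z\in\Omega\cap H^+$.
\end{lem}
\textit{Proof.} Assume inductively that $g^{(j)}$ has only real zeros in $\overline\Omega$, and set $\Psi=g^{(j+1)}/(Pg^{(j)})$. If $\Psi$ is constant, the assertion for this $j$ is immediate. Otherwise, consider the open set of $\tau>0$ such that $\tau\omega\in\Psi(\Omega\cap H^+)$. It is closed in $(0,\infty)$, by the hypothesis and because $\Psi$ is real or infinite on $\R$. It is also bounded, because the poles of $\Psi$ are real and simple with positive residues, so that $\im\Psi$ is bounded above on $\Omega\cap H^+$. Hence it is empty. By the open mapping theorem, $\Psi$ omits $0$ on $\Omega\cap H^+$ as well. In particular $g^{(j+1)}$ has only real zeros in $\overline\Omega$, which completes the induction.
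\eop

Lemma \ref{lemflat} will give (\ref{omit}) except near the two points where $\partial\Omega$ meets $\R$, and these are handled by the next result. Let $S$ be the closed sector $\{\omega:|\re\omega|\le\im\omega\}$, which contains $0$. Say that $g$ is \textit{$J$-good} at $z$ if $g^{(j+1)}(z)\ne\omega g^{(j)}(z)$ for all $\omega\in S$ and $0\le j\le J$.

\begin{prop}\label{propcross}
Let $J_n\ge1$ and $m_n/J_n\to+\infty$. Let $g_n$ and $P_n$ be real and holomorphic on $D(0,2)$, with $g_n'/g_n=m_nP_n\psi_n$ on $D^+(0,2)$, where $\psi_n\in\NN$. Suppose that $P_n\to1$ uniformly, and that $\psi_n$ tends locally uniformly on $H^+$ to a constant $\gamma\in\C\setminus\{0\}$. Then $g_n$ is $J_n$-good on $D^+(0,1/2)$ for all large $n$.
\end{prop}
\textit{Proof.} Set $\sigma=-\im\gamma/\pi\ge0$. The function $\psi_n$ continues meromorphically across $(-2,2)$ and is real there. On this interval, the measure in the Herglotz representation of $-\psi_n$ therefore consists of a mass $\nu/(m_nP_n(a))$ at each zero $a$ of $g_n$ of multiplicity $\nu$. Since $\psi_n\to\gamma$, these measures converge vaguely to $\sigma\,dx$.

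Write $g_n=\Pi_ne^{h_n}$ on $\Delta$, where $\Pi_n$ is the real polynomial formed with the $N_n$ zeros of $g_n$ in $[-1,1]$. Then $N_n/m_n\to2\sigma$. The functions $h_n'/m_n$ are $O(1/|y|)$, by (\ref{psiest}), and so are locally bounded on $\Delta$, by Lemma \ref{lemdomar}. On $\Delta^+$ they converge to $\gamma-\sigma\int_{-1}^1(z-x)^{-1}dx$. Hence
$$
\frac{h_n'(z)}{m_n}\to\beta(z)=\re\gamma-\sigma\log\frac{1+z}{1-z}
$$
locally uniformly on $\Delta$.

Let $T$ be the compact set consisting of the closed lower half-plane and $\infty$. For $\xi\in T$ put
$$
f_{n,\xi}(z)=(z-\xi)^{N_n}e^{h_n(z)},\quad\ell_\xi(z)=\beta(z)+\frac{2\sigma}{z-\xi},
$$
with $f_{n,\infty}=e^{h_n}$ and $\ell_\infty=\beta$. If $\sigma=0$ then $\ell_\xi$ is a non-zero real constant, and if $\sigma>0$ then $\im\ell_\xi<0$ on $\Delta^+$.

Suppose that $\xi_n\to\xi$ in $T$, and let $E$ be a compact subset of $\{z\in\Delta:y\ge0\}$ which contains neither $\xi$ nor a zero of $\ell_\xi$. Then $f_{n,\xi_n}'/(m_nf_{n,\xi_n})\to\ell_\xi$ uniformly near $E$. Since $J_n=o(m_n)$, Lemma \ref{lemflat} shows that $f^{(j)}_{n,\xi_n}\ne0$ on $E$ for large $n$ and that
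$$
\frac{f_{n,\xi_n}^{(j+1)}}{m_nf_{n,\xi_n}^{(j)}}\to\ell_\xi,
$$
uniformly on $E$ and for $0\le j\le J_n$. The compact set $\ell_\xi(E)$ does not meet $S$, and so $f_{n,\xi_n}$ is $J_n$-good on $E$ for large $n$. The same reasoning applies along any subsequence. It follows that, for all large $n$:\\
(A) $f_{n,\xi}$ is $J_n$-good at $i/4$, for every $\xi\in T$;\\
(B) $f_{n,\xi}$ is $J_n$-good on $D^+(0,1/2)$, for every $\xi\in\R\cup\{\infty\}$.\\
Indeed, a sequence of exceptional parameters $\xi_n$ would have a limit point $\xi$. For (A), take $E=\{i/4\}$. For (B), take $E$ to be the closed upper half of a circle $|z|=\rho\in(1/2,1)$ which avoids $\xi$ and the zeros of $\ell_\xi$, and apply Lemma \ref{lemprop} with $P\equiv1$ and each $\omega\in S\setminus\{0\}$.

Now fix a large $n$, as well as $j\le J_n$ and $\omega\in S$. Write $N=N_n$ and
$$
p_z(\xi_1,\ldots,\xi_N)=\left(\frac{d^{j+1}}{dz^{j+1}}-\omega\frac{d^j}{dz^j}\right)\left(e^{h_n(z)}\prod_{\nu=1}^N(z-\xi_\nu)\right).
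$$
For $z\in D^+(0,1/2)$, the polynomial $\xi\mapsto p_z(\xi,\ldots,\xi)$ has degree exactly $N$, by (B) with $\xi=\infty$, and has no real roots, again by (B). The number of its roots in the lower half-plane is thus independent of $z$, and is $0$ by (A). But $p_z$ is symmetric and has degree at most one in each variable. By the Grace-Walsh-Szeg\H{o} theorem \cite[Section 3.4]{RS}, each value which $p_z$ takes with all the $\xi_\nu$ in a closed half-plane is also taken at a point $(\xi,\ldots,\xi)$ with $\xi$ in that half-plane. Hence $p_z\ne0$ when the $\xi_\nu$ are real. Taking them to be the zeros of $\Pi_n$ completes the proof.
\eop

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor1}}

A function in $\LP(r,M)$ has only real zeros, because its logarithmic derivative is holomorphic on $D^+(0,r)$. If Theorem \ref{thm2} is false, there are therefore functions $g_n\in\LP(r,M_n)$ and integers $J_n\ge1$, with $M_n/J_n\to\infty$, such that $g_n^{(J_n)}$ vanishes at a point of $D^+(0,s)$. The subscript $n$ will be omitted, and subsequences taken as required.

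Write $L=g'/g=P\psi$, and fix $x_0$ and $t$ with $s<x_0<t<r$. The function $u=\log|P/J|$ is positive and harmonic on $D(0,r)$, and $u_0=u(0)\to\infty$. By Harnack's inequality, $u\ge u_0/C$ and $|P'/P|\le Cu_0$ on $D(0,(r+t)/2)$. Set $\delta=u_0^{-2}$. Then, uniformly for $|a|\le t$,
\begin{equation}
\frac{\delta^2|P(a)|}J\to\infty,\quad\hbox{and}\quad\frac{P(z)}{P(a)}\to1\quad\hbox{if }z-a=O(\delta).
\label{Pflat}
\end{equation}

The first step is to choose a point near $x_0$ at which to cross the real axis. The functions $\widetilde\psi(z)=\psi(x_0+\delta z)/|\psi(x_0+i\delta)|$ lie in $\NN_1$, and may be assumed to converge to some $\psi_\infty\in\NN_1$. By (\ref{psiest}) and (\ref{Pflat}), the numbers $m=\delta P(x_0)|\psi(x_0+i\delta)|$ satisfy $m/J\to\infty$. By the theorems of Fatou and of F. and M. Riesz, $\psi_\infty$ has a finite non-zero angular limit $\gamma$ at some $\xi\in\R$. Let $\varepsilon=\varepsilon_n\to0+$ so slowly that $\varepsilon m/J\to\infty$ and $\widetilde\psi(\xi+\varepsilon z)\to\gamma$ locally uniformly on $H^+$. With $x^+=x_0+\delta\xi$ and $\rho=\delta\varepsilon$, the logarithmic derivative of $g(x^++\rho z)$ is
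\begin{equation}
\rho L(x^++\rho z)=\varepsilon m\,\frac{P(x^++\rho z)}{P(x_0)}\,\widetilde\psi(\xi+\varepsilon z).
\label{rescaled}
\end{equation}
Proposition \ref{propcross} applies to this function. Since $S$ is a cone, $g$ is $J$-good at the points $x^++iy$ with $0<y\le\rho/4$. At these points $iP\in S$, by (\ref{Pflat}), and so (\ref{omit}) holds there with $\omega=i$.

Construct $x^-=-x_0+O(\delta)$ in the same way, and let
$$
\Omega=\{z\in D(0,t):x^-<\re z<x^+\},
$$
which contains $D(0,s)$ for large $n$. Let $a$ be a point of $\partial\Omega\cap H^+$ which is not on either of the two short segments already treated, and set $d=\min\{\im a,\delta\}$. Then, uniformly in $a$,
\begin{equation}
d|L(a)|/J\to\infty.
\label{large}
\end{equation}
Indeed, if $\im a\ge\delta$ then $d|L(a)|\ge\delta^2|P(a)|/4$, and (\ref{Pflat}) applies. Otherwise $a$ lies on a vertical side of $\Omega$, say $a=x^++iy$ with $\rho/4<y<\delta$. In this case the monotonicity of $y|\psi(x^++iy)|$, together with (\ref{Pflat}) and (\ref{rescaled}), gives
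$$
d|L(a)|\ge(1-o(1))\,\frac\rho4\,|L(x^++i\rho/4)|\sim\frac{\varepsilon m|\gamma|}4,
$$
and (\ref{large}) follows again.

By (\ref{large}), the disc $D(a,10J/|L(a)|)$ has radius $o(d)$, and so $L/L(a)\to1$ uniformly on it, by (\ref{psiest}) and (\ref{Pflat}). Lemma \ref{lemflat} yields $g^{(j)}(a)\ne0$ and
$$
\frac{g^{(j+1)}(a)}{P(a)g^{(j)}(a)}=\psi(a)(1+o(1)),
$$
uniformly in $a$ and for $0\le j\le J$. Since $\psi(a)\ne0$ and $\im\psi(a)\le0$, condition (\ref{omit}) with $\omega=i$ now holds on all of $\partial\Omega\cap H^+$, for large $n$. By Lemma \ref{lemprop} it holds on $\Omega\cap H^+$. Taking $\tau=0$ and $j=J-1$ shows that $g^{(J)}$ has no zeros in $D^+(0,s)$. This contradiction proves Theorem \ref{thm2}.

To deduce Corollary \ref{cor1}, let $r_1=(1+r)/2$, and let $C_1$ be the constant of Theorem \ref{thm1} for the radius $r_1$. Part (a) gives $\Lambda\ge(N/k)^{1/C_1}$. If $N/k$ is large enough, part (b) then gives $f\in\LP(r_1,M)$ with $M=k(N/k)^{1/C_1^2}$. Theorem \ref{thm2} completes the proof, because $bM\ge k(N/k)^{1/C}$ when $N/k\ge C$ and $C$ is sufficiently large.
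\eop

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BE} W. Bergweiler and A. Eremenko, Proof of a conjecture of P\'olya on the zeros of successive derivatives of real entire functions, Acta Math. 197 (2006), 145--166.

\bibitem{BEL} W. Bergweiler, A. Eremenko and J.K. Langley, Real entire functions of infinite order and a conjecture of Wiman, Geom. Funct. Anal. 13 (2003), 975--991.

\bibitem{BB} J. Borcea and P. Br\"and\'en, P\'olya-Schur master theorems for circular domains and their boundaries, Ann. of Math. 170 (2009), 465--492.

\bibitem{Clunie} J. Clunie, On integral and meromorphic functions, J. London Math. Soc. 37 (1962), 17--27.

\bibitem{Domar} Y. Domar, On the existence of a largest subharmonic minorant of a given function, Ark. Mat. 3 (1957), 429--440.

\bibitem{EH} S. Edwards and S. Hellerstein, Non-real zeros of derivatives of real entire functions and the P\'olya-Wiman conjectures, Complex Var. Theory Appl. 47 (2002), 25--57.

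\bibitem{Hay55} W.K. Hayman, Uniformly normal families, in: Lectures on functions of a complex variable, University of Michigan Press, Ann Arbor, 1955, 199--212.

\bibitem{Hay59} W.K. Hayman, Picard values of meromorphic functions and their derivatives, Ann. of Math. 70 (1959), 9--42.

\bibitem{Hor} L. H\"ormander, The analysis of linear partial differential operators I, Springer, Berlin, 1983.

\bibitem{lajda} J.K. Langley, Non-real zeros of higher derivatives of real entire functions of infinite order, J. Anal. Math. 97 (2005), 357--396.

\bibitem{La09} J.K. Langley, Non-real zeros of derivatives of real meromorphic functions, arXiv:0903.2328.

\bibitem{La24} J.K. Langley, Non-real zeros of derivatives in the unit disc, arXiv:2403.19403.

\bibitem{Lev} B.Ja. Levin, Distribution of zeros of entire functions, Amer. Math. Soc., Providence, 1980.

\bibitem{LeO} B.Ja. Levin and I.V. Ostrovskii, The dependence of the growth of an entire function on the distribution of the zeros of its derivatives, Sibirsk. Mat. Zh. 1 (1960), 427--455.

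\bibitem{Polya} G. P\'olya, On the zeros of the derivatives of a function and its analytic character, Bull. Amer. Math. Soc. 49 (1943), 178--191.

\bibitem{RS} Q.I. Rahman and G. Schmeisser, Analytic theory of polynomials, Oxford University Press, Oxford, 2002.

\bibitem{Schwick} W. Schwick, Normality criteria for families of meromorphic functions, J. Anal. Math. 52 (1989), 241--289.

\bibitem{SS} T. Sheil-Small, On the zeros of the derivatives of real entire functions and Wiman's conjecture, Ann. of Math. 129 (1989), 179--193.

\bibitem{Zalc} L. Zalcman, Normal families: new perspectives, Bull. Amer. Math. Soc. 35 (1998), 215--230.

\end{thebibliography}
}

\end{document}
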